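\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{Root selection rules for shape-mode radiation to all orders in the Bullough-Dodd and affine Toda models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine when the shape modes of a static affine Toda soliton can be excited without producing non-decaying waves at any order of perturbation theory. For the Bullough-Dodd model this property was recently established up to third order. We treat all affine algebras and all solitons associated with long roots, which include every single soliton of the simply laced and twisted theories. For $A_{2n}^{(1)}$ and $A_{2n}^{(2)}$, and hence for the Bullough-Dodd model, we prove that the expansion in the amplitudes of all modes is exponentially localised at every order and converges. It contains exact quasi-periodic solutions with explicit frequencies. For every other algebra we prove that no such expansion exists, even formally, as soon as the soliton has a shape mode. The modes then generate a wave at a continuum threshold which cannot be removed. Both results follow from one selection rule for the projections of the roots onto the Coxeter plane.}

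\begin{document}
\maketitle

\section{Introduction}

A soliton with a shape mode usually cannot oscillate for ever. The nonlinearity produces harmonics of the mode frequency, and those in the continuous spectrum carry energy away. This is well understood for the $\phi^4$ kink \cite{MM} and is an instance of the nonlinear Fermi golden rule \cite{SW}.

The complex soliton of the Bullough-Dodd model behaves differently. It has a shape mode of frequency $3/2$ \cite{CFT}, and Fring \cite{Fring} has shown that the second and third harmonics have localised profiles, although both lie in the continuum. He traced these cancellations to a fifth-order symmetry, and asked whether they continue to all orders and whether the series represents an exact periodic solution. One would also like to know how much of the effect is due to integrability and how much is special to the model.

The natural setting for these questions is the class of affine Toda theories, in which the Bullough-Dodd model is the case $A_2^{(2)}$. Their solitons were constructed in \cite{Hollowood1,OTU,MacKayMcGhee}. The discrete fluctuation modes were found by Hollowood \cite{Hollowood2} and by MacKay and Watts \cite{MacKayWatts}, who related them to Dorey's fusing rule \cite{Dorey}. Particular nonlinear oscillations are also known. Two-soliton bound states of $A_n^{(1)}$ reduce to a static soliton at the fusing angle \cite{HIM}, and some discrete modes were identified as linearisations of excited solitons in \cite{GM}. Closest to our subject, Beggs and Johnson \cite{BJ} constructed $A_n^{(1)}$ solitons carrying selected modes of oscillation. They also noticed that for the middle soliton of $A_3^{(1)}$ their construction produces a time-dependent term which spoils the asymptotics. These works do not decide whether a general excitation of the modes stays localised.

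Here we settle this question. By a localised expansion we mean a power series in the mode amplitudes which solves the field equation and has exponentially decaying coefficients. The amplitudes may obey any nonlinear evolution equation, so that frequency shifts and resonances between the modes are allowed for. Our main result is the following.

\medskip\noindent
\emph{Consider a nonsingular static soliton associated with a long root, and suppose that it has a shape mode. If the algebra is $A_{2n}^{(1)}$ or $A_{2n}^{(2)}$, there is a convergent localised expansion in the amplitudes of all discrete modes. For every other affine algebra there is no localised expansion in these amplitudes, convergent or not.}
\medskip

The first half extends the result of \cite{Fring} from third order to all orders, and from one model with one mode to two infinite series with arbitrarily many modes. The second half shows that these series are the only ones, although all the theories have infinitely many commuting symmetries. For every algebra we also find subsets of the modes which can be excited together.

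We use the dressing method \cite{ZS,Mikhailov}. The finite-dimensional family of loops to which we apply it is a local version of the space of based rational maps into a flag manifold, familiar from the theory of monopoles \cite{FKMM}.

The restriction to long roots omits only some solitons of $B_n^{(1)}$, $C_n^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, namely those obtained by folding multi-solitons. We make no claim about stability under arbitrary perturbations.

In section 2 we set up the dressing method, classify the linear fluctuations and define localised expansions. Section 3 proves the cancellation at all orders and specialises it to the Bullough-Dodd model. Section 4 proves the converse and evaluates the resulting selection rule for each algebra. Section 5 contains our conclusions, and an appendix verifies the closed Bullough-Dodd formula.

\section{Perturbative excitation of the shape modes}

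We exclude $A_1^{(1)}$, since the sine-Gordon kink has no shape mode. Any other affine algebra is described by a simple Lie algebra $\g$ and a Coxeter automorphism $\sigma$ of order $h>2$. In the twisted cases $\g$ is simply laced and $\sigma$ is outer. For example, $A_2^{(2)}$ has $\g=A_2$ and $h=6$.

Let $\varpi=e^{2\pi i/h}$, let $\g_j$ be the $\varpi^j$-eigenspace of $\sigma$, and let $\pr=h^{-1}\sum_j\sigma^j$ be the projection onto $\g_0$. We use the following standard facts \cite{Kostant,Kac}. The subalgebra $\g_0$ is abelian, of dimension $r$, and $\g_{\pm1}$ is spanned by the generators $E_{\pm i}$ of the affine simple roots $\hat\alpha_0,\dots,\hat\alpha_r$. With positive $n_i$ such that $\sum n_i\hat\alpha_i=0$, the elements $\Lambda_\pm=\sum\sqrt{n_i}E_{\pm i}$ commute, are mutually adjoint and are regular. Their centraliser is a Cartan subalgebra $\s$ with $\pr\s=\s\cap\g_0=0$.

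With $x_\pm=(t\pm x)/2$ and $D_\pm=\partial_t\pm\partial_x$, the equation for the complex field $\phi\in\g_0$ is
\begin{equation}\label{toda}
D_+D_-\phi+[\Lambda_+,e^{-\ad\phi}\Lambda_-]
=\phi_{tt}-\phi_{xx}+\sum_{i=0}^r n_i\hat\alpha_i\,e^{\hat\alpha_i\cdot\phi}=0 .
\end{equation}

From now on, roots are the roots $\beta\in\Delta$ of $\g$ with respect to $\s$, with root vectors $e_\beta$. The map $\beta\mapsto\beta(\Lambda_+)\neq0$ is the projection onto the Coxeter plane, on which $\sigma$ acts as a rotation of order $h$. The $\sigma$-orbits of roots therefore have length $h$, and the vectors $\pr e_\beta$, one for each orbit, form a basis of $\g_0$. They diagonalise the mass matrix, with masses $m_\beta=|\beta(\Lambda_+)|$. We write
\begin{equation}\label{theta}
\theta=\lambda\Lambda_+x_--\lambda^{-1}\Lambda_-x_+,\qquad
\beta(\theta)=-k_\beta(\lambda)x+i\omega_\beta(\lambda)t ,
\end{equation}
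so that $k_\beta(\lambda)\pm i\omega_\beta(\lambda)=\lambda^{\pm1}\beta(\Lambda_\pm)$ and $k_\beta(\lambda)^2+\omega_\beta(\lambda)^2=m_\beta^2$.

\subsection{Dressing and the static soliton}

Fix a long root $\alpha$; all roots count as long if $\g$ is simply laced. Define $p$ by $p\,\alpha(\Lambda_+)=m_\alpha$, so that $|p|=1$, and put $\lambda=pe^{iz}$. Let $\mathbb D$ be a small closed disc about $z=0$, with boundary $\Gamma$.

Let $G$ be the simply connected matrix group of $\g$, and let $S=\exp\s$. A loop is a map $\Gamma\to G$ of Sobolev class $H^1$. The subscript ``in'' denotes loops which extend holomorphically to $\mathbb D$. The subscript ``out'' denotes loops $M$ which extend holomorphically to the complement of the discs $\varpi^j\mathbb D$ in the Riemann sphere, with $M(\varpi\lambda)=\sigma(M(\lambda))$ and $M(\infty)=1$. Every $\g$-valued loop $R$ splits uniquely into an inner and an outer part, with
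\begin{equation}\label{split}
R_\out(\lambda)=-\sum_{j=0}^{h-1}\sigma^{-j}\oint_\Gamma\frac{R(\lambda')}{\lambda'-\varpi^j\lambda}\,\frac{\dd\lambda'}{2\pi i}.
\end{equation}
By the inverse function theorem and Liouville's theorem, $G_\out G_\inn$ is open, and the two factors of a loop in this set are unique and depend holomorphically on it.

Given a loop $g$, we factorise where possible
\begin{equation}\label{dressing}
J=e^{\theta}ge^{-\theta}\in M^{-1}G_\inn,\qquad M\in G_\out,\qquad e^{-\phi}=\Phi(J):=M(0).
\end{equation}
Here $M(0)$ lies in the fixed group of $\sigma$, which is $\exp\g_0$. Put $\Psi=Me^\theta$. Since $\Psi g$ is holomorphic in $\mathbb D$, the functions $D_\pm\Psi\,\Psi^{-1}$ are holomorphic for $\lambda\ne0,\infty$. Their behaviour at these two points gives
\begin{equation}\label{lax}
D_-\Psi=(\lambda\Lambda_+-D_-\phi)\Psi,\qquad D_+\Psi=-\lambda^{-1}\big(e^{-\ad\phi}\Lambda_-\big)\Psi ,
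\end{equation}
whose compatibility condition is \eqref{toda}. The definition implies
\begin{equation}\label{rule}
\Phi(sJu)=\Phi(J)\,s(0)^{-1}\qquad\text{for } s\in G_\out,\ u\in G_\inn .
\end{equation}
In particular, $\phi$ depends only on the coset $gG_\inn$. A variation $\delta g=Yg$ gives $\delta M\,M^{-1}=-(\Ad_\Psi Y)_\out$, and hence
\begin{equation}\label{variation}
\delta\phi=v_Y:=-h\oint_\Gamma\pr(\Ad_\Psi Y)\,\frac{\dd\lambda}{2\pi i\lambda}.
\end{equation}

The one-soliton solution $\phi_s$ is obtained from
\begin{equation}\label{g0}
g_0=\exp(c\,e_\alpha/z),\qquad c\ne0 .
\end{equation}
It is static because $J\in\exp(ce^{-m_\alpha x}e_\alpha/z)G_\inn$, and the factorisation exists for large $x$. We assume that $\phi_s$ continues without singularity to all real $x$. This excludes only finitely many values of $\arg c$, as the $\tau$-functions are polynomials in $ce^{-m_\alpha x}$ \cite{OTU,MacKayMcGhee}. The factorisation then exists for all real $x$. Indeed, \eqref{lax} continues $\Psi$ and preserves the regularity of $\Psi g_0$ at $p$. By analyticity in $x$, the factor $M$ remains a rational function with $M(\infty)=1$ and poles of bounded order at the points $\varpi^jp$.

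To describe $x\to-\infty$ we use an identity in the subgroup $SL_2$ belonging to $\alpha$,
\begin{equation}\label{u0}
u_0:=\begin{pmatrix}z&c\\-1/c&0\end{pmatrix}
=\begin{pmatrix}z&0\\-1/c&1/z\end{pmatrix}\begin{pmatrix}1&c/z\\0&1\end{pmatrix}=:b_0\,g_0 .
\end{equation}
Up to a factor in $S_\inn$, the diagonal part $z^{-\alpha^\vee}$ of $b_0^{-1}$ equals
\begin{equation}
s_0=\prod_{j=0}^{h-1}\sigma^{-j}\Big[\big(1-p/(\varpi^j\lambda)\big)^{-\alpha^\vee}\Big]\in S_\out ,
\end{equation}
which is regular at $\lambda=0$ because $\pr\alpha^\vee=0$. Thus $g_0\in s_0\exp(c'e_{-\alpha}/z)G_\inn$ for some constant $c'$. It follows that
\begin{equation}\label{Masym}
M=1+O(e^{-m_\alpha x})\quad(x\to+\infty),\qquad Ms_0=1+O(e^{m_\alpha x})\quad(x\to-\infty),
\end{equation}
where both expressions are convergent power series in the exponential shown.

\subsection{Root data of the soliton}

The numbers $k_\beta=k_\beta(p)$ and $\omega_\beta=\omega_\beta(p)$ are real. They are the components of the projection of $\beta$ parallel and perpendicular to that of $\alpha$. We call $\delta$ a \emph{threshold root} if $k_\delta=0$. The corresponding plane wave has zero momentum and frequency $\pm m_\delta$.

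We order the roots lexicographically, first by $k_\beta$, then by $-\langle\beta,\alpha^\vee\rangle$, and then by a generic linear form. Let $\n$ and $\n^-$ be spanned by the positive and negative root vectors, and let $\mathfrak b^-=\s\oplus\n^-$. The corresponding groups are $N$, $N^-$ and $B^-$.

Since $\alpha$ is long, $\g$ decomposes under its $SL_2$ into the block $\s\oplus\mathbb Ce_\alpha\oplus\mathbb Ce_{-\alpha}$, singlets, and doublets $(e_\beta,e_{\beta-\alpha})$ with $\langle\beta,\alpha^\vee\rangle=1$. We normalise the doublets so that $SL_2$ acts by its defining matrices, and call a doublet mixed if $\beta>0>\beta-\alpha$. In our ordering $k_\beta=0$ makes $\beta$ negative, and $k_{\beta-\alpha}=0$ makes $\beta-\alpha$ positive. The mixed doublets are therefore labelled by
\begin{equation}\label{Sset}
\mathcal S=\{\beta\in\Delta:\ \langle\beta,\alpha^\vee\rangle=1,\ \ 0<k_\beta<m_\alpha\}.
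\end{equation}
Equivalently, $\mathcal S$ consists of the positive roots $\beta$ for which $\alpha-\beta$ is a positive root. It is contained in the \emph{support} $\Delta_\alpha$, the subsystem spanned by the simple roots which occur in $\alpha$.

\subsection{Linearised fluctuations and the shape modes}\label{sec:linear}

As in \cite{Fring}, we write \eqref{toda} as $\partial_t\mathbf a=X(\mathbf a)=A\mathbf a+O(\mathbf a^2)$ for the Cauchy data $\mathbf a=(\phi-\phi_s,\phi_t)$. A smooth function is said to \emph{decay} at $+\infty$ or $-\infty$ if it and all its $x$-derivatives tend to zero exponentially there. It is \emph{localised} if it decays at both ends.

Let $\mathcal V$ be the space of solutions of the linearised equation which are finite sums of terms $t^je^{i\omega t}\chi(x)$, with $\omega\in\mathbb C$ and no growth condition on $\chi$. These are the solutions whose Cauchy data lie in a finite-dimensional $A$-invariant space. Since $A$ preserves decay, such a solution decays for all $t$ if its Cauchy data do. We need a complete description of $\mathcal V$.

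For constant $Y$ and fixed $\lambda$, the components $R_j\in\g_j$ of $R=\Ad_\Psi Y$ satisfy, by \eqref{lax},
\begin{equation}
D_-R_0=\lambda[\Lambda_+,R_{-1}],\qquad D_+R_{-1}=-\lambda^{-1}[e^{-\ad\phi_s}\Lambda_-,R_0].
\end{equation}
Hence $R_0$ solves the linearised equation. Choose one point $\mu$ in each orbit of $\lambda\mapsto\varpi\lambda$ on $\mathbb C\setminus\{0\}$, with $p$ among them, and put $\lambda=\mu e^{iz_\mu}$. We extend the definition \eqref{variation} of $v_Y\in\mathcal V$ to finite collections $Y=(Y_\mu)$ of Laurent series by summing the residues at these points. We write $v_Y^0$ for the vacuum solution obtained when $\Psi$ is replaced by $e^\theta$. Let $\mathcal P=\bigoplus_\mu\mathcal P_\mu$ be the span of the principal parts $e_\beta z_\mu^{-j}$, $j\geq1$.

\medskip\noindent
(A) \emph{The map $Y\mapsto v_Y$ is a bijection from $\mathcal P$ to $\mathcal V$. The solution $v_Y$ decays at $+\infty$ if and only if all terms of $Y$ have $\operatorname{Re}k_\beta(\mu)>0$. The same holds at $-\infty$ for the map $Y\mapsto v_{\Ad_{s_0}Y}$, with $\operatorname{Re}k_\beta(\mu)<0$.}
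\medskip

To prove this, we start from the vacuum, where the equation splits into $r$ Klein-Gordon equations. As $\mu$ varies and $\beta$ runs through one orbit, $(k_\beta(\mu),\omega_\beta(\mu))$ covers the complex mass shell exactly once. The $v_Y^0$ thus give all plane waves and all their derivatives along this smooth curve. These form a basis of the vacuum solutions which are exponential polynomials.

For a single term $Y=e_\beta z_\mu^{-j}$, the solutions $v_Y$ and $v_Y^0$ have the same frequency, and \eqref{Masym} gives
\begin{equation}\label{leading}
v_Y=v_Y^0+O\big(e^{-(\operatorname{Re}k_\beta(\mu)+m_\alpha/2)x}\big),\qquad x\to+\infty .
\end{equation}
In a sum, the terms with the smallest $\operatorname{Re}k_\beta(\mu)$ cannot cancel. This proves injectivity and the criterion for decay.

Now let $v\in\mathcal V$ be nonzero with a single frequency $\omega$. Its coefficient functions solve a linear system of ordinary differential equations with a regular singular point at $e^{-m_\alpha x}=0$. Its leading part at $+\infty$ is therefore a nonzero vacuum solution $v_Y^0$, and $v-v_Y$ is zero or has a strictly larger decay exponent. Only the finitely many exponents $\pm\operatorname{Re}(m_\beta^2-\omega^2)^{1/2}$ can occur, so repeated subtraction ends with zero. This proves surjectivity. The argument at $-\infty$ is the same, with $\Psi s_0$ in place of $\Psi$.

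We also need the kernel of $Y\mapsto v_Y$ on the space $\g((z))$ of Laurent series at $p$. It contains $L=\Ad_{g_0}\g[[z]]$, since $\Psi g_0$ is regular. By \eqref{rule} it also contains the space $\s_\out$ of outer $\s$-valued rational functions with poles at $\varpi^jp$, because their value at $0$ lies in $\s\cap\g_0=0$. As $\Ad_{g_0}-1$ raises the height, induction on the height gives $\g((z))=\mathcal P_p+L+\s_\out$. By (A), the kernel is exactly $L+\s_\out$.

By a \emph{tail} at $+\infty$ we mean a vacuum solution $v^0_{Y^+}$, where $Y^+\in\mathcal P_p$ involves only positive threshold roots. A tail $v^0_{Y^-}$ at $-\infty$ involves only negative threshold roots. Tails are polynomials in $x$.

\medskip\noindent
(B) \emph{The localised elements of $\mathcal V$ have the basis $v_Y$ with}
\begin{equation}\label{modes}
Y=e_\alpha/z,\qquad Y=e_\alpha/z^2,\qquad Y=e_\beta/z\quad(\beta\in\mathcal S).
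\end{equation}
\emph{If the Cauchy data of $v\in\mathcal V$ agree at each end with those of a tail, up to decaying terms, then both tails vanish.}
\medskip

Let $v$ be as in the second sentence. By \eqref{leading}, $v-v_{Y^+}$ decays at $+\infty$. Hence $v=v_Y$ with $Y\in\mathcal P$, where $Y_p\in\n((z))$ and all terms at $\mu\neq p$ have $\operatorname{Re}k_\beta(\mu)>0$. In the same way $v=v_{Y'}$, where $Y'_p\in\n^-((z))$ and all terms at $\mu\ne p$ have $\operatorname{Re}k_\beta(\mu)<0$. By injectivity the principal parts at $\mu\neq p$ agree, so they vanish. Thus $Y_p-Y'_p\in L+\s_\out$, and $Y_p$ is the $\n$-component of an element of $L$.

We examine this condition block by block. On a singlet the elements of $L$ are regular. On a doublet they are $f_1e_{\beta-\alpha}+(f_2+cf_1/z)e_\beta$, with $f_1$ and $f_2$ regular. As $Y_p$ contains only negative powers, its component vanishes unless the doublet is mixed, and is then a multiple of $e_\beta/z$. On the remaining block the poles have order at most two, and
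\begin{equation}\label{Adg0}
\Ad_{g_0}e_{-\alpha}=e_{-\alpha}+c\,\alpha^\vee/z-c^2e_\alpha/z^2 .
\end{equation}
So $Y$ is a combination of the elements \eqref{modes}.

It remains to see that these elements give localised solutions. They decay at $+\infty$ by (A). Modulo $L$ they are equal to Laurent series along $e_{\beta-\alpha}$, $e_{-\alpha}$ and $\s$. Since $k_{\beta-\alpha}<0$, $k_{-\alpha}<0$ and $\pr\s=0$, they decay at $-\infty$ by \eqref{Masym}. This proves (B).

The time derivative multiplies the $e_\beta$-component of $Y$ by $i\omega_\beta(\lambda)$, and regular multiples of $e_\alpha$ and of $e_\beta$, $\beta\in\mathcal S$, lie in $L$. The first two solutions in \eqref{modes} are therefore the translation and boost modes. The others are the shape modes $\chi_\beta(x)e^{i\omega_\beta t}$, in agreement with the decaying modes found in \cite{MacKayWatts}.

\subsection{Localised expansions}

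Let $\mathcal E$ be the space of Cauchy data of the discrete modes \eqref{modes}, and let $\mathcal E'\subset\mathcal E$ be $A$-invariant. A \emph{localised expansion} on $\mathcal E'$ is a pair of formal series in $\xi\in\mathcal E'$,
\begin{equation}\label{expansion}
W(\xi)=\xi+\sum_{n\ge2}W_n(\xi),\qquad F(\xi)=A\xi+\sum_{n\ge2}F_n(\xi),
\end{equation}
which satisfies
\begin{equation}\label{invariance}
X(W(\xi))=W'(\xi)F(\xi).
\end{equation}
Here $W_n$ and $F_n$ are homogeneous polynomials of degree $n$. The values of $W_n$ are localised Cauchy data, and those of $F_n$ lie in $\mathcal E'$.

Equation \eqref{invariance} is the usual equation for a parametrised invariant manifold \cite{CFL}. It states that $\mathbf a=W(\xi(t))$ solves the field equation whenever the amplitudes obey $\dot\xi=F(\xi)$. The Poincar\'e-Lindstedt method corresponds to an $F$ which only shifts the frequencies. A nonzero radiation amplitude at order $n$ prevents $W_n$ from being localised.

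\section{Exact cancellation of the continuum amplitudes at all orders}

Let $\Delta'=-\Delta'$ be a closed subsystem of $\Delta$ containing $\alpha$. Let $\mathcal E(\Delta')$ be spanned by the translation mode, the boost mode and the shape modes with $\beta\in\mathcal S\cap\Delta'$. In particular $\mathcal E(\Delta_\alpha)=\mathcal E$. We denote by $3a$ the smallest positive value of $k_\beta$, and shrink $\mathbb D$ so that $|k_\beta(\lambda)-k_\beta|<a$ on it for all roots. We shall prove the following.

\medskip\noindent
(C) \emph{If $\Delta'$ contains no threshold root, there is a localised expansion on $\mathcal E(\Delta')$. It converges for small $\xi$, and for all $l\geq 0$}
\begin{equation}\label{bound}
|\partial_x^lW_n(\xi)(x)|\le C_l\,(C|\xi|)^ne^{-a|x|}.
\end{equation}

\subsection{An invariant family of solutions}\label{sec:family}

In this subsection $\Delta'$ may contain threshold roots. Here and in section \ref{sec:conv}, the loops to be dressed, and their triangular factors, are taken in the subgroup generated by $\s$ and the roots of $\Delta'$. Define
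\begin{equation}
\mathcal T=\operatorname{span}\{e_{-\alpha},\ ze_{-\alpha},\ e_{\beta-\alpha}:\ \beta\in\mathcal S\cap\Delta'\}.
\end{equation}
We claim that the Lie algebra of inner loops of this subgroup is
\begin{equation}\label{transversal}
\Ad_{u_0}^{-1}\mathfrak b^-_\inn\oplus\mathcal T\oplus\n_\inn .
\end{equation}
This is clear on $\ker\alpha\subset\s$, on singlets and on unmixed doublets. On the other blocks \eqref{u0} gives, modulo $\n_\inn$,
\begin{equation}
\Ad_{u_0}^{-1}e_{\beta-\alpha}\equiv ze_{\beta-\alpha},\qquad
\Ad_{u_0}^{-1}\alpha^\vee\equiv-\alpha^\vee+\frac{2z}{c}e_{-\alpha},\qquad
\Ad_{u_0}^{-1}(cz\alpha^\vee-e_{-\alpha})\equiv z^2e_{-\alpha},
\end{equation}
which proves the claim. By the inverse function theorem, every inner loop near $u_0$ has a unique representation
\begin{equation}\label{slice}
u=\tilde b\,u_0e^{\xi}\,\tilde n,\qquad \tilde b\in B^-_\inn,\quad\xi\in\mathcal T,\quad\tilde n\in N_\inn ,
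\end{equation}
with $(\tilde b,\xi,\tilde n)$ near $(1,0,1)$ and depending holomorphically on $u$.

On $\Gamma$ the loop $u_0$ lies in the open cell $B^-N$. For small $\xi$ we therefore have the Gauss decomposition
\begin{equation}\label{gauss}
u_0e^\xi=b(\xi)\,g(\xi),\qquad b(\xi):\Gamma\to B^-,\quad g(\xi):\Gamma\to N,\quad g(0)=g_0 .
\end{equation}
Let $W(\xi)$ be the Cauchy data $\mathbf a$ at $t=0$ of the solution obtained by dressing with $g(\xi)$. On each bounded $x$-interval this is holomorphic for small $\xi$, so its Taylor coefficients are smooth functions on the whole line. To first order, $\delta g\,g_0^{-1}$ is the $\n$-component of $\Ad_{g_0}\xi$. By \eqref{variation} and \eqref{Adg0}, $W'(0)$ sends the basis of $\mathcal T$ to nonzero multiples of the corresponding modes \eqref{modes}. We use it to identify $\mathcal T$ with $\mathcal E(\Delta')$.

A time translation conjugates $g$ by $e^{\theta(0,t)}\in S_\inn$, where $\theta(0,t)$ is the value at $x=0$. For small $t$ we can apply \eqref{slice} to $e^{\theta(0,t)}u_0e^\xi e^{-\theta(0,t)}$, and we call the resulting parameter $\xi_t$. Comparing the $N$-factors gives
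\begin{equation}
e^{\theta(0,t)}g(\xi)e^{-\theta(0,t)}=g(\xi_t)\,\tilde n .
\end{equation}
The factor $\tilde n$ does not affect the field, so the Cauchy data at time $t$ are $W(\xi_t)$. Thus \eqref{invariance} holds with the holomorphic vector field $F=\partial_t\xi_t|_{t=0}$. Its two lowest orders give $F(0)=0$ and $F'(0)=A$.

\subsection{Localisation and convergence}\label{sec:conv}

The decomposition \eqref{gauss} provides a second representative of the same solution. The diagonal part of $b(\xi)^{-1}$ is $z^{-\alpha^\vee}$ times the exponential of a small $\s$-valued loop. Splitting this loop by \eqref{split}, we obtain
\begin{equation}\label{gminus}
g(\xi)=b(\xi)^{-1}u_0e^\xi\in s(\xi)\,g^-(\xi)\,G_\inn,\qquad s(\xi)\in S_\out,\quad g^-(\xi):\Gamma\to N^- .
\end{equation}
At $\lambda=0$ we have $s(\xi)=s_0$, because $\pr\s=0$. Hence \eqref{rule} gives
\begin{equation}\label{twoforms}
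e^{-\phi}=\Phi\big(e^\theta g(\xi)e^{-\theta}\big)=\Phi\big(e^\theta g^-(\xi)e^{-\theta}\big)\,s_0(0)^{-1}.
\end{equation}

Now suppose that $\Delta'$ has no threshold root. Then $\operatorname{Re}k_\beta(\lambda)>2a$ on $\mathbb D$ for all its positive roots. The first loop in \eqref{twoforms} is $1+O(e^{-2ax})$ as $x\to+\infty$, and the second is $1+O(e^{2ax})$ as $x\to-\infty$, uniformly in small $\xi$. Both can be factorised beyond a fixed value of $|x|$. On the remaining compact interval the factorisation exists at $\xi=0$, and hence for small $\xi$.

It follows that $\phi-\phi_s$ is holomorphic on a ball in $\mathcal T$ which does not depend on $x$, and is bounded there by a multiple of $e^{-a|x|}$. The same estimates hold for small complex $t$ and for $x$ in a thin strip about the real axis. Cauchy's inequalities now give \eqref{bound}, which proves (C).

\subsection{Quasi-periodic solutions and exact frequencies}\label{sec:tori}

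The amplitude equation can be solved when $\Delta'$ has no threshold root and is of type $A_{d+1}$, with simple roots $\gamma_0,\dots,\gamma_d$ and $\alpha=\gamma_0+\dots+\gamma_d$. For any algebra, each long $\beta\in\mathcal S$ gives such a subsystem with $d=1$, namely $\gamma_0=\beta$ and $\gamma_1=\alpha-\beta$. Section \ref{sec:class} shows that for $\g=A_{2n}$ the whole support $\Delta_\alpha$ has this form.

In the corresponding $SL_{d+2}$ we consider the inner loops
\begin{equation}\label{uexplicit}
u=\begin{pmatrix}z-z_0&(\varepsilon^+)^{\mathrm T}&c\\ \varepsilon^-&I_d&0\\-1/c&0&0\end{pmatrix},
\end{equation}
with small $z_0\in\mathbb C$ and $\varepsilon^\pm\in\mathbb C^d$. Matrices of this kind are known as degenerate Lax matrices \cite{FP}. They are close to $u_0$, so by \eqref{slice} they give members of our family. Put $\varepsilon_0^-=-1$, $\varepsilon^+_{d+1}=c$, and $z_i=z_{i-1}+\varepsilon_i^+\varepsilon_i^-$ for $1\le i\le d$. Row reduction gives the $N$-factor
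\begin{equation}
g_{ij}=-\frac{\varepsilon_i^-\varepsilon_j^+}{z-z_i},\qquad 0\le i<j\le d+1 .
\end{equation}
To first order, $\varepsilon_j^+$ and $\varepsilon_j^-$ are proportional to the amplitudes of the modes $\gamma_0+\dots+\gamma_{j-1}$ and $\gamma_j+\dots+\gamma_d$.

Suppose first that the $z_i$ are distinct. Only row $i$ is singular at $z_i$, and its residue is $\rho_i=-\varepsilon_i^-\varepsilon_{i+1}^+$ times the value of row $i+1$. Near $z_i$, therefore, $g$ equals $\exp\big(\rho_ie_{\gamma_i}/(z-z_i)\big)$ times a regular factor. The coset $gG_\inn$ is determined by the pairs $(z_i,\rho_i)$ and describes $d+1$ solitons with complex rapidities. A time translation fixes $z_i$ and multiplies $\rho_i$ by $\exp\big(it\,\omega_{\gamma_i}(pe^{iz_i})\big)$. The same change is produced by
\begin{equation}\label{frequencies}
\varepsilon_j^\pm\mapsto e^{\pm i\nu_jt}\varepsilon_j^\pm,\qquad
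\nu_j=\sum_{i<j}\big(\omega_{\gamma_i}\cos z_i+k_{\gamma_i}\sin z_i\big).
\end{equation}
By continuity this also holds when some $z_i$ coincide.

At the soliton $\nu_{d+1}=\omega_\alpha=0$ and $\partial\nu_{d+1}/\partial z_0=m_\alpha$. For small real products $\varepsilon_j^+\varepsilon_j^-$ the equation $\nu_{d+1}=0$ thus has a small real solution $z_0$. Then $c$ is constant and all $\nu_j$ are real, so the amplitudes remain small. We obtain exact solutions which are nonsingular and uniformly localised for all times, and quasi-periodic with frequencies $\nu_1,\dots,\nu_d$.

\subsection{The Bullough-Dodd model}

For $A_2^{(2)}$, equation \eqref{toda} and its soliton become, after rescaling,
\begin{equation}\label{BD}
\phi_{tt}-\phi_{xx}+e^\phi-e^{-2\phi}=0,\qquad
e^{\phi_s}=\frac{\cosh(\zeta_0+\sqrt3x)+2}{\cosh(\zeta_0+\sqrt3x)-1},
\end{equation}
with $e^{-\zeta_0}$ proportional to $c$. The six roots project onto a regular hexagon of radius $\sqrt3$. There is no threshold root, and $\mathcal S$ consists of the two roots with $k_\beta=\sqrt3/2$ and $\omega_\beta=\pm3/2$. Hence (C) applies to all discrete modes. In \eqref{frequencies} we have $d=1$ and $z_1=-z_0$, so the solutions are periodic with frequency $\Omega=\sqrt3\sin(\pi/3+z_0)$.

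A closed form is obtained by specialising the known two-soliton solution \cite{MacKayMcGhee,AF}:
\begin{equation}\label{wobble}
e^\phi=\frac{y^2-4yw+w^2+K}{(y+w)^2},\qquad
y=\sinh\Big(kx+\frac{\zeta_0}2\Big),\qquad w=-\frac{\sqrt3}{4}\,\varepsilon\cos\Omega t,
\end{equation}
where
\begin{equation}\label{dispersion}
k^2=3-\Omega^2,\qquad K=\frac{12k^2}{4\Omega^2-3},\qquad
\frac{3\varepsilon^2}{16}=\frac{k^2(4\Omega^2-9)}{\Omega^2(4\Omega^2-3)} .
\end{equation}
This is verified directly in appendix \ref{app}. The last relation determines $\Omega$ as an analytic function of $\varepsilon^2$,
\begin{equation}
\Omega=\frac32+\frac9{32}\varepsilon^2+\frac{567}{1024}\varepsilon^4+O(\varepsilon^6),
\end{equation}
whose first correction is the one found in \cite{Fring}.

At $\varepsilon=0$, formula \eqref{wobble} reduces to $e^{\phi_s}$. For small complex $\varepsilon$ and fixed real $\tau=\Omega t$, it has no zero or pole on the real line and equals $1+O(e^{-|x|/2})$ uniformly. The Taylor series of $\phi-\phi_s$ in $\varepsilon$ is therefore a convergent Poincar\'e-Lindstedt series with localised coefficients.

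Let $H=-\partial_x^2+e^{\phi_s}+2e^{-2\phi_s}$. The coefficient $\psi_j^{(n)}$ of $\varepsilon^n\cos j\tau$ satisfies $(H-9j^2/4)\psi_j^{(n)}=S_j^{(n)}$, where for $j\geq2$ the source is built from lower orders. For either scattering solution $q$ of $(H-9j^2/4)q=0$, two integrations by parts give
\begin{equation}\label{alloverlaps}
\int_{-\infty}^\infty q\,S_j^{(n)}\,\dd x=0\qquad\text{for all } n\ge j\ge2 .
\end{equation}
The cancellations of \cite{Fring} are the cases $n=j=2$ and $n=j=3$. Both questions raised there thus have a positive answer.

\section{Root selection rule for threshold waves}

We now show that the hypothesis of (C) is necessary when all modes are excited.

\medskip\noindent
(D) \emph{If $\Delta_\alpha$ contains a threshold root, there is no localised expansion on $\mathcal E$.}
\medskip

After an example, we prove that the family of section \ref{sec:family} develops a tail at some finite order, and then that no other expansion avoids it.

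\subsection{A second-harmonic example}

In suitable variables the $C_2^{(1)}$ equations are
\begin{equation}
D_+D_-\phi_1+2e^{\phi_1}\cosh\phi_2-2e^{-\phi_1}=0,\qquad D_+D_-\phi_2+2e^{\phi_1}\sinh\phi_2=0 ,
\end{equation}
with masses $2$ and $\sqrt2$. They have the soliton $e^{\phi_1}=T^2$, $\phi_2=0$, where $T=\tanh(x+i\pi/4)$. Its shape mode is $\phi_2=\varepsilon\operatorname{sech}(x+i\pi/4)\cos t$. The second harmonic $\varepsilon^2\psi\cos2t$ of $\phi_1$ lies exactly at the upper threshold and obeys
\begin{equation}
-\psi''+(2T^2+2T^{-2}-4)\psi=-\tfrac12T^2(1-T^2).
\end{equation}
A particular solution is $-T^2/8$, which tends to $-1/8$ at both ends. One homogeneous solution is $T+T^{-1}$, with limits $\pm2$, and the other grows linearly. No solution is localised, so in this integrable model the expansion already fails at second order.

\subsection{Appearance of a tail}

We take $\Delta'=\Delta$ in section \ref{sec:family}. The Gauss decomposition is rational, and its denominators at $\xi=0$ are powers of $z$. The Taylor coefficients in $\xi$ of $g(\xi)$ and $g^-(\xi)$ are therefore meromorphic in $\mathbb D$, with poles only at $z=0$. We multiply these loops on the right by elements of $N_\inn$ and $N^-_\inn$, chosen inductively in the height, so that $\log g$ and $\log g^-$ contain only negative powers of $z$. This preserves \eqref{twoforms}.

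Let $Y^+(\xi)$ and $Y^-(\xi)$ be the components of $\log g$ and $\log g^-$ along the threshold roots. We claim that $Y^+$ does not vanish identically.

Since all simple roots have $k\ge0$, the hypothesis of (D) implies that some simple threshold root $\delta$ occurs in $\alpha$. Let $|\delta\rangle$ be the highest weight vector of the corresponding fundamental representation, and set
\begin{equation}
P(u)=\langle\delta|u|\delta\rangle,\qquad Q(u)=\langle\delta|u\,e_{-\delta}|\delta\rangle ,
\end{equation}
with $[e_\delta,e_{-\delta}]=\delta^\vee$. For $u=bg\in B^-N$ the coefficient of $e_\delta$ in $\log g$ is $Q(u)/P(u)$. This coefficient is additive under multiplication in $N$. If $Y^+$ vanished, \eqref{slice} would therefore imply that $Q(u)/P(u)$ is holomorphic in $\mathbb D$ for every $u\in G_\inn$ near $u_0$.

By \eqref{u0}, $P(u_0)=z^l$, where $l\geq1$ is the coefficient of $\delta^\vee$ in $\alpha^\vee$. So $u_0|_{z=0}$ lies in the zero set of $P$. This set is the closure of the Bruhat cell $B^-r_\delta N$, where $r_\delta$ represents the reflection in $\delta$, and $Q$ does not vanish on that cell. There are thus constants $\gamma\in G$ arbitrarily close to $1$ for which $u=\gamma u_0$ has $P(u)=0$ and $Q(u)\ne0$ at $z=0$. The quotient then has a pole, which proves the claim.

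Let $n$ be the lowest degree at which the homogeneous terms $Y_n^+$ and $Y_n^-$ are not both zero. As $x\to+\infty$, the Taylor coefficients of $\Ad_{e^\theta}\log g$ of degree less than $n$ are $O(e^{-2ax})$. The coefficient of degree $n$ is $\Ad_{e^\theta}Y_n^+ +O(e^{-2ax})$, and its first term is $O(e^{ax})$. The map $\Phi$ is holomorphic near $1$, and its derivative there is given by \eqref{variation} with $\Psi=e^\theta$. We apply the chain rule to the first form in \eqref{twoforms}, and treat the second form in the same way at $-\infty$. The Taylor coefficients $\phi^{(j)}$ of the field then satisfy
\begin{equation}\label{tail}
\phi^{(j)}=O(e^{-a|x|})\quad(1\le j<n),\qquad \phi^{(n)}=v^0_{Y_n^\pm}+O(e^{-a|x|}),\qquad x\to\pm\infty ,
\end{equation}
and by Cauchy's inequalities these estimates can be differentiated. Thus $W_j$ is localised for $j<n$, whereas $W_n$ has a nonzero tail. Since $W_1$ is localised, $n\ge2$.

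\subsection{The tail cannot be removed}

Suppose that $(\widetilde W,\widetilde F)$ is a localised expansion on $\mathcal E$. Choose any linear projection $\Pi$ from the smooth Cauchy data onto $\mathcal E$. After formal changes of the variable $\xi$ which are tangent to the identity, we may assume that $\Pi W(\xi)=\Pi\widetilde W(\xi)=\xi$. Such a change adds to $W_j$ only combinations of lower coefficients, so \eqref{tail} is unaffected. Equation \eqref{invariance} now gives $F=\Pi X(W)$ and $\widetilde F=\Pi X(\widetilde W)$.

Assume that $W$ and $\widetilde W$ agree below degree $j$, where $2\le j\le n$. Then so do $F$ and $\widetilde F$. Subtracting the two equations \eqref{invariance} in degree $j$, we find that $\mathbf d=W_j-\widetilde W_j$ satisfies
\begin{equation}
A\,\mathbf d(\xi)-\mathbf d'(\xi)A\xi=F_j(\xi)-\widetilde F_j(\xi)\in\mathcal E .
\end{equation}
The coefficients of the polynomial $\mathbf d$ thus span, together with $\mathcal E$, a finite-dimensional $A$-invariant space. Each $\mathbf d(\xi)$ is therefore the Cauchy datum of an element of $\mathcal V$.

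If $j<n$, then $\mathbf d(\xi)$ is localised and lies in $\mathcal E$ by (B). Since $\Pi\mathbf d=0$, it vanishes, and the induction continues. If $j=n$, then $\mathbf d(\xi)$ has the tails in \eqref{tail}, and (B) gives $Y_n^+=Y_n^-=0$. This contradicts the choice of $n$ and proves (D).

Together, (C) and (D) give the selection rule.

\medskip\noindent
\emph{A localised expansion in all discrete modes exists if and only if no root of $\Delta_\alpha$ is perpendicular to $\alpha$ in the Coxeter plane. When one exists, it can be chosen convergent.}

\subsection{The selection rule for each algebra}\label{sec:class}

We assume that $\mathcal S$ is not empty, so that $\alpha$ is not simple. Note that if two elements of $\mathcal S$ differ by a threshold root, that root lies in $\Delta_\alpha$.

For the classical algebras we use the spectrum of $\Lambda_+$ in the vector representation. It is invariant under multiplication by $\varpi$ for $A_n^{(1)}$ and $D_{n+1}^{(2)}$, and by $-\varpi$ for $A_n^{(2)}$. Together with the regularity of $\Lambda_+$, this determines the polygons below.

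\paragraph{$A_{2n}^{(1)}$ and $A_{2n}^{(2)}$.}
The weights project onto a regular $(2n+1)$-gon, and the roots onto its chords. The angles between chords are multiples of $\pi/(2n+1)$, so there is no threshold root. Let the chord $\alpha$ span $l\le n$ edges. The open strip between the perpendiculars at its ends contains $l-1$ vertices on the near side and $l$ on the far side. Hence $\Delta_\alpha$ is of type $A_{2l}$ with highest root $\alpha$. There are $d=2l-1$ pairs $\{\beta,\alpha-\beta\}$ in $\mathcal S$, and section \ref{sec:tori} applies to all of them at once.

\paragraph{The other untwisted algebras.}
Here $h$ is even and $\sigma$ acts on $\s$ as a Coxeter element \cite{Kostant}. The reflecting hyperplanes cut the Coxeter plane in $h$ lines, at successive angles $\pi/h$. Each of the resulting rays is Weyl conjugate to a dominant ray on which precisely the simple roots of one colour vanish, for the bicolouring of the Dynkin diagram \cite{Steinberg}.

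The line on which $\alpha$ vanishes is one of these lines. Since $h$ is even, so is the perpendicular line, which contains the dominant vector defining $\beta\mapsto k_\beta$. The simple threshold roots therefore form one colour class. The support of $\alpha$ is connected and has at least two nodes, so it contains both colours.

\paragraph{$A_{2n-1}^{(2)}$.}
The weights project onto the vertices and the centre of a regular $(2n-1)$-gon. If $\alpha$ is a chord, its perpendicular bisector contains the centre and one vertex. These give two elements of $\mathcal S$ which differ by a threshold root. If $\alpha$ is a radius, any vertex in the strip and its mirror image in that radius do the same.

\paragraph{$D_{n+1}^{(2)}$.}
The weights project onto a regular $(2n+2)$-gon. Thus $\alpha=\epsilon_1+\epsilon_2$ for two weights with equal $k$, and $\epsilon_1-\epsilon_2$ is a threshold root. Every element of $\mathcal S$ is $\epsilon_1-\epsilon$ or $\epsilon_2-\epsilon$ for some weight $\epsilon\ne\pm\epsilon_1,\pm\epsilon_2$. These two roots have the same $k$, so both belong to $\mathcal S$, and they differ by $\epsilon_1-\epsilon_2$.

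\paragraph{$D_4^{(3)}$ and $E_6^{(2)}$.}
Here $h=12$ or $18$, and the eigenvalues of $\sigma$ on $\s$ are the primitive $h$-th roots of unity, each occurring once \cite{Kac}. So $\eta=\sigma^{h/6}$ satisfies $\eta+\eta^{-1}=1$ on $\s$. The roots $\eta^{\pm1}\alpha$ add up to $\alpha$, have $k=m_\alpha/2$ and lie in $\mathcal S$.

The automorphism group of $\Delta$ is the Weyl group of $F_4$ or of $E_6\times A_1$, in which every element is conjugate to its inverse. An element conjugating $\sigma$ to $\sigma^{-1}$ acts as a reflection on each $\sigma$-invariant plane. It preserves the masses, and hence the orbits, since the masses in these two theories are distinct \cite{MacKayWatts}. Composing it with a power of $\sigma$ gives an involution $\iota$ which fixes $\alpha$, preserves $k$ and exchanges $\eta\alpha$ with $\eta^{-1}\alpha$.

There are $4$ pairs of roots $\{\beta,\alpha-\beta\}$ in $D_4$ and $10$ in $E_6$. As these numbers are even, $\iota$ preserves a second pair. For this pair
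\begin{equation}\label{parity}
\langle\beta,\eta\alpha^\vee\rangle+\langle\beta,\eta^{-1}\alpha^\vee\rangle=1 .
\end{equation}
If $\iota\beta=\beta$, the two integers on the left would be equal, which is impossible. So $\iota\beta=\alpha-\beta$, whence $k_\beta=m_\alpha/2$ and $\beta\in\mathcal S$. Both integers are at most $1$, so one of them equals $1$. One of $\beta-\eta^{\pm1}\alpha$ is then a threshold root.

\medskip
Thus $\Delta_\alpha$ is free of threshold roots precisely for $A_{2n}^{(1)}$ and $A_{2n}^{(2)}$. This completes the proof of the main result.

\section{Conclusions}

We have shown that the cancellations found at the second and third harmonics of the Bullough-Dodd shape mode hold at all orders, and that the perturbation series converges. The same is true for the simultaneous excitation of all modes of any nonsingular single soliton of $A_{2n}^{(1)}$ or $A_{2n}^{(2)}$, where the exact frequencies are given by \eqref{frequencies}.

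In every other affine Toda theory, a long-root soliton with a shape mode has no localised expansion in all its modes. Integrability still supplies an invariant family with the right tangent space, but its expansion contains a wave at a continuum threshold. The Bullough-Dodd model avoids this because no two of its roots are perpendicular in the Coxeter plane. Modes which lie in a subsystem without threshold roots can be excited together in any of the theories.

A threshold wave has zero group velocity, and our negative result does not by itself imply damping. Its effect on the long-time evolution of localised initial data remains to be determined. The short-root solitons of the untwisted non-simply laced theories also remain open, since their longer root strings require a different version of (B).

\appendix

\section{Verification of the periodic Bullough-Dodd solution}\label{app}

Write $\Box=\partial_t^2-\partial_x^2$, $B=3\varepsilon^2/16$, $\tau_1=y+w$ and $\tau_0=y^2-4yw+w^2+K$. We have
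\begin{equation}
y_{xx}=k^2y,\qquad y_x^2=k^2(1+y^2),\qquad w_{tt}=-\Omega^2w,\qquad w_t^2=\Omega^2(B-w^2),
\end{equation}
and \eqref{dispersion} implies $K=2(k^2-\Omega^2B)$. Hence
\begin{equation}
1+2\Box\log\tau_1=1+\frac{K-6yw}{\tau_1^2}=\frac{\tau_0}{\tau_1^2}=e^\phi .
\end{equation}
The field equation \eqref{BD} is therefore equivalent to
\begin{equation}\label{tau0}
\tau_0(\Box\tau_0+\tau_0)-(\partial_t\tau_0)^2+(\partial_x\tau_0)^2=\tau_1^4 .
\end{equation}
The terms on the left are given by
\begin{equation}
\begin{gathered}
\Box\tau_0+\tau_0=(1-4k^2)y^2+8yw+(1-4\Omega^2)w^2,\\
(\partial_t\tau_0)^2=\Omega^2(B-w^2)(2w-4y)^2,\qquad(\partial_x\tau_0)^2=k^2(1+y^2)(2y-4w)^2 .
\end{gathered}
\end{equation}
Using $k^2+\Omega^2=3$, the quartic terms in $y$ and $w$ add up to $(y+w)^4$. The quadratic terms add up to $[K(4\Omega^2-3)-12k^2](y^2-w^2)$, which vanishes by \eqref{dispersion}. This proves \eqref{tau0}.

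\begin{thebibliography}{99}

\bibitem{MM}
N.~Manton and H.~Merabet, $\phi^4$ kinks: Gradient flow and dynamics, Nonlinearity {\bf 10}, 3 (1997).

\bibitem{SW}
A.~Soffer and M.~I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, Invent. Math. {\bf 136}, 9 (1999).

\bibitem{CFT}
F.~Correa, A.~Fring and T.~Taira, Linearly stable and unstable complex soliton solutions with real energies in the Bullough-Dodd model, Nucl. Phys. B {\bf 979}, 115783 (2022).

\bibitem{Fring}
A.~Fring, Higher-symmetry selection rules for second- and third-harmonic radiation in the Bullough-Dodd model, arXiv:2611.31489 (2026).

\bibitem{Hollowood1}
T.~Hollowood, Solitons in affine Toda field theories, Nucl. Phys. B {\bf 384}, 523 (1992).

\bibitem{OTU}
D.~I. Olive, N.~Turok and J.~W.~R. Underwood, Affine Toda solitons and vertex operators, Nucl. Phys. B {\bf 409}, 509 (1993).

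\bibitem{MacKayMcGhee}
N.~J. MacKay and W.~A. McGhee, Affine Toda solitons and automorphisms of Dynkin diagrams, Int. J. Mod. Phys. A {\bf 8}, 2791 (1993).

\bibitem{Hollowood2}
T.~Hollowood, Quantum soliton mass corrections in $SL(N)$ affine Toda theory, arXiv:hep-th/9209024 (1992).

\bibitem{MacKayWatts}
N.~J. MacKay and G.~M.~T. Watts, Quantum mass corrections for affine Toda solitons, arXiv:hep-th/9411169 (1994).

\bibitem{Dorey}
P.~Dorey, Root systems and purely elastic S-matrices, Nucl. Phys. B {\bf 358}, 654 (1991).

\bibitem{HIM}
U.~Harder, A.~A. Iskandar and W.~A. McGhee, On the breathers of $a_n^{(1)}$ affine Toda field theory, arXiv:hep-th/9409035 (1994).

\bibitem{GM}
G.~M. Gandenberger and N.~J. MacKay, Remarks on excited states of affine Toda solitons, arXiv:hep-th/9608055 (1996).

\bibitem{BJ}
E.~J. Beggs and P.~R. Johnson, Inverse scattering and solitons in $A_{n-1}$ affine Toda field theories, Nucl. Phys. B {\bf 484}, 653 (1997); part II, arXiv:hep-th/9803248 (1998).

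\bibitem{ZS}
V.~E. Zakharov and A.~B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, Funct. Anal. Appl. {\bf 13}, 166 (1979).

\bibitem{Mikhailov}
A.~V. Mikhailov, The reduction problem and the inverse scattering method, Physica D {\bf 3}, 73 (1981).

\bibitem{FKMM}
M.~Finkelberg, A.~Kuznetsov, N.~Markarian and I.~Mirkovi\'c, A note on the symplectic structure on the space of $G$-monopoles, arXiv:math/9803124 (1998).

\bibitem{Kostant}
B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Am. J. Math. {\bf 81}, 973 (1959).

\bibitem{Kac}
V.~G. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press (1990), chapters 8 and 14.

\bibitem{CFL}
X.~Cabr\'e, E.~Fontich and R.~de la Llave, The parameterization method for invariant manifolds I, Indiana Univ. Math. J. {\bf 52}, 283 (2003).

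\bibitem{FP}
R.~Frassek and V.~Pestun, A family of $GL_r$ multiplicative Higgs bundles on rational base, arXiv:1808.00799 (2018).

\bibitem{AF}
P.~E.~G. Assis and L.~A. Ferreira, The Bullough-Dodd model coupled to matter fields, Nucl. Phys. B {\bf 800}, 409 (2008).

\bibitem{Steinberg}
R.~Steinberg, Finite reflection groups, Trans. Am. Math. Soc. {\bf 91}, 493 (1959).

\end{thebibliography}
\end{document}
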